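# Multi-Stage Bipartite Matching with Indivisible Supply: Batching Always Helps, but Less Than in the Fractional Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $K$-stage bipartite matching, demand arrives in $K$ batches and each batch is matched irrevocably. Feng and Niazadeh showed that the optimal fractional competitive ratio is $1-(1-1/K)^K$. With indivisible supply and $K\ge3$, it was not known whether this ratio is attainable, or even whether $1-1/e$ can be beaten. We answer both questions. For every $K$, a randomized integral algorithm achieves $1-1/e+\Omega(1/K^2)$ on vertex-weighted graphs. For every $K\ge3$, no integral algorithm attains the fractional ratio, even on unweighted graphs. For three stages, we adapt the node-specific penalty functions of Jin and Ma and place the optimal ratio between $0.6875$ and $0.7010$.

## 1. Introduction

Waiting buys information. A platform that collects requests for a while before assigning them sees more of the market at each decision, and it should make fewer mistakes. For divisible supply, the value of waiting is known exactly. With $K$ batches, the best competitive ratio is

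$$\Gamma_K:=1-(1-1/K)^K=1-\frac1e+\frac{1+o(1)}{2eK}$$

(Feng and Niazadeh 2021).

A driver or a hotel room, however, cannot be divided. With two batches this costs nothing, since the first-stage solution can be rounded without loss (Feng, Niazadeh and Saberi 2021). With three or more, rounding in one stage can remove nodes that a later fractional solution relies on. The fractional guarantee then transfers only when capacities are large.

For unit capacities and $K\ge3$, the best guarantee we know of is the $1-1/e$ of fully sequential algorithms, which ignore the batches. We show that the integral optimum lies strictly between these two values.

### 1.1. Problem Definition

A set $S$ of supply nodes with weights $w_j>0$ is known in advance. In stage $k=1,\dots,K$, a batch $D_k$ of demand nodes is revealed with its edges. The algorithm then matches some of $D_k$ to supply nodes that are still available. It earns the total weight of the matched supply nodes. The instance is fixed before the algorithm draws its random bits.

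An algorithm is *$\gamma$-competitive* if $\mathbb E[\mathsf{ALG}]\ge\gamma\cdot\mathsf{OPT}$ on every instance, where $\mathsf{OPT}$ is the hindsight optimum. Let $\Gamma^*_K$ be the supremum of such $\gamma$ over randomized integral algorithms.

### 1.2. Algorithms and Theoretical Results

Our bounds are summarized below.

| Stages | Previous guarantee | New guarantee | New upper bound | Fractional ratio |
|---|---|---|---|---|
| $3$ | $0.6321$ | $11/16=0.6875$ | $0.7010$ | $0.7037$ |
| $4$ | $0.6321$ | $7/11>0.6363$ | $0.6814$ | $0.6836$ |
| $K\to\infty$ | $1-\frac1e$ | $1-\frac1e+\frac{1}{25000K^2}$ | $1-\frac1e+\frac{0.1671}{K}$ | $\approx1-\frac1e+\frac{0.1839}{K}$ |

The guarantee in the last row holds for every $K$, and $\Gamma_K^*<\Gamma_K$ holds for every $K\ge3$.

**Key algorithmic idea.** We start from a technique of Jin and Ma (2022) for two-stage matching with advice. They give each supply node its own penalty function and solve the batch with one convex program. They then identify an envelope of penalties within which the guarantee holds.

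In our three-stage algorithm, a node's second-stage penalty depends on its chance of having survived the first stage, which takes the place of advice. We derive the corresponding envelope and use its upper boundary. For general $K$, each node's penalty is a private random constant, which gives a batch version of Ranking.

**Proof techniques.** The three-stage analysis bounds the harm done when an unavailable node has no substitute in the second batch.

For general $K$, the usual analysis of Ranking gives exactly $1-1/e$, so we must show that it has slack. Each node has a window of prices at which it is selected in a given stage. There are only $K$ windows, so some are wide. Our structural lemma shows that wide windows force slack, although the slack may appear at other nodes.

**What remains open.** We do not determine $\Gamma_K^*$ exactly. Its excess over $1-1/e$ lies between orders $1/K^2$ and $1/K$, and we have not optimized the constant $25000$. The general algorithm runs in polynomial time. We make no such claim for the three- and four-stage algorithms.

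**Organization of paper.** Section 2 fixes notation and Section 3 gives a simple recursion. Sections 4 and 5 treat three stages. Sections 6 and 7 treat any number of stages. Section 8 contains the hardness instances.

### 1.3. Further Related Work

**Matching in batches.** Kao and Tate (1991) showed that batching gives no asymptotic gain when the number of batches grows. Theorem 2 below supplies the converse for integral algorithms. Lindermayr, Megow and Paul (2026) study $K$ stages with predictions, for fractional allocations. Lee and Singla (2020) study batches of edges. Pollner, Saberi and Wikum (2026) exploit negative dependence in first-stage rounding for a stochastic two-stage problem, and we use a similar idea in Section 4.

**Ranking.** Ranking is due to Karp, Vazirani and Vazirani (1990), and its weighted form to Aggarwal et al. (2011). Claim 3 is a batch form of their deletion argument. Claim 4 follows the accounting of Devanur, Jain and Kleinberg (2013). The new ingredient is Lemma 4.

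**Fractional versus integral matching.** Lossless online rounding is impossible in general (Cohen and Wajc 2018). Bhangale, Chakraborty and Harsha (2025) separate the two optimal ratios when demand nodes have degree two. Feige (2019) computes the lower-order terms on the triangular instance, and we use his result in Section 8.

## 2. Notation

The subsets of $S$ that can be matched into $D_k$ form a matroid $\mathcal M_k$. We denote its rank function by $r_k$, its closure by $\mathrm{cl}_k$, and its independent-set polytope by $\mathcal P_k$. A solution is a sequence of disjoint sets $I_1,\dots,I_K$ with $I_k$ independent in $\mathcal M_k$. Our guarantees hold for arbitrary matroids.

Fix an optimal solution $B_1,\dots,B_K$ and let $B=\bigcup_kB_k$. For a vector $z$, write $z(T)=\sum_{j\in T}z_j$.

> **Question.** For $K\ge3$, is $\Gamma_K^*$ equal to $1-1/e$, equal to $\Gamma_K$, or strictly in between?

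We use two published facts.

**Fact 1** (pipage rounding; Calinescu et al. 2011, Chekuri, Vondrák and Zenklusen 2010). For $x$ in a matroid polytope, there is a random independent set $I$ with marginals $x$ such that $\mathbb E\,\phi(I)\ge\mathbb E\,\phi(\tilde I)$ for every submodular $\phi$. Here $\tilde I$ contains each $j$ independently with probability $x_j$.

Monotonicity of $\phi$ is not needed. After padding with dummy elements, each rounding step is a mean-zero move in a direction $e_i-e_j$, along which the multilinear extension is convex.

**Fact 2** (Edmonds; see Schrijver 2003, Chapter 44). For monotone submodular $\phi$ with $\phi(\emptyset)=0$, let $\mathcal P(\phi)=\{z\ge0:z(T)\le\phi(T)\ \forall T\}$. Then $\mathcal P(\phi+\phi')=\mathcal P(\phi)+\mathcal P(\phi')$. For $p\ge0$,

$$\max_{z\in\mathcal P(\phi)}p\cdot z=\int_0^\infty\phi(\{j:p_j>s\})\,ds.$$

## 3. Warmup: Adding One Stage at a Time

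For a continuous nondecreasing penalty $f:[0,1]\to[0,1]$, consider the first-stage program

$$(P_1)\qquad\max_{x\in\mathcal P_1}\ \sum_jw_j\int_0^{x_j}(1-f(t))\,dt.$$

**Lemma 1.** An optimal solution $x$ of $(P_1)$ satisfies

$$\sum_jw_jx_j\ge\sum_jw_jx_jf(x_j)+\sum_{j\in B_1}w_j(1-f(x_j)).$$

*Proof.* By first-order optimality, $x$ maximizes the linear function with coefficients $w_j(1-f(x_j))$ over $\mathcal P_1$. Compare $x$ with the indicator vector of $B_1$. ∎

**Proposition 1.** A $\gamma'$-competitive algorithm for $K-1$ stages, with $\gamma'\ge1/2$, yields a $\gamma$-competitive algorithm for $K$ stages, where $\gamma=1-1/(4\gamma')$.

*Proof.* Solve $(P_1)$ with $f(x)=\min\{1,\frac{1-\gamma}{1-x}\}$ and $f(1)=1$. Round the solution by Fact 1, and run the given algorithm on the remaining supply. The later stages earn at least $\gamma'\sum_{j\in B\setminus B_1}w_j(1-x_j)$ in expectation.

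By Lemma 1, it suffices to check that

$$xf(x)+1-f(x)\ge\gamma\qquad\text{and}\qquad xf(x)+\gamma'(1-x)\ge\gamma.$$

The first inequality holds by the choice of $f$. The second is clear when $x\ge\gamma$. Otherwise, with $q=1-x$, it reads $(1-\gamma)/q+\gamma'q\ge1$, which follows from the AM–GM inequality. ∎

Starting from $\gamma'=1$, this gives $3/4$, $2/3$ and $5/8$, so it falls below $1-1/e$ at four stages. The weakness is that an unavailable node of $B_2$ is written off, even though its demand node may have other options.

## 4. Algorithm for Three Stages

The algorithm uses a first-stage penalty $f$ and a family of second-stage penalties $h_x$, one for each first-stage fill $x\in[0,1]$. All are continuous nondecreasing maps from $[0,1]$ to $[0,1]$.

**Algorithm 1.**

1. (First stage) Solve $(P_1)$ for $x$, and select $I_1$ by Fact 1. Let $q_j=1-x_j$.
2. (Second stage) Let $\tilde A$ contain each $j$ independently with probability $q_j$, and define $\bar r(T)=\mathbb E\,r_2(T\cap\tilde A)$. Solve

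$$(P_2)\qquad\max_{z\in\mathcal P(\bar r)}\ \sum_{j:q_j>0}w_j\int_0^{z_j}\big(1-h_{x_j}(t/q_j)\big)\,dt.$$

   Select $I_2\subseteq S\setminus I_1$ so that $\Pr[j\in I_2]=z_j$ for all $j$.
3. (Third stage) Select a maximum-weight independent set among the remaining nodes.

Program $(P_2)$ pretends that nodes survive the first stage independently. The next lemma shows that its solution can still be implemented.

**Lemma 2.** A set $I_2$ as required in Step 2 exists.

*Proof.* Let $A=S\setminus I_1$. For each $T$, the function $R\mapsto r_2(T\setminus R)$ is submodular. Fact 1 therefore gives $\mathbb E\,r_2(T\cap A)\ge\bar r(T)$, so $z$ lies in the polymatroid of $T\mapsto\mathbb E\,r_2(T\cap A)$.

By Fact 2, $z=\sum_A\Pr[A]\,z^A$, where each $z^A\in\mathcal P_2$ is supported on $A$. After observing $A$, sample an independent set with marginals $z^A$. ∎

## 5. Analysis for Three Stages

The following theorem gives an envelope of penalties that guarantees a target ratio $\gamma$.

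**Theorem 1.** Let $\Delta(x)=xf(x)+1-x-\gamma$. Suppose that for all $x,\eta\in[0,1]$:

1. $(1-x)f(x)\le1-\gamma$;
2. $(1-\eta)(h_x(\eta)-x)\le\Delta(x)$;
3. $(1-x)\,\eta\,(1-h_x(\eta))\le\Delta(x)$.

Then Algorithm 1 is $\gamma$-competitive.

Conditions 1 and 2 keep the penalties low enough to serve the first two batches. Condition 3 keeps them high enough to save supply for the third.

**Corollary 1.** $\Gamma_3^*\ge11/16$ and $\Gamma_4^*\ge7/11$.

*Proof.* Let $\gamma=11/16$ and take the upper boundaries

$$f(x)=\min\Big\{1,\frac{1-\gamma}{1-x}\Big\},\qquad h_x(\eta)=\min\Big\{1,\ x+\frac{\Delta(x)}{1-\eta}\Big\},$$

with $f(1)=h_x(1)=1$. Write $q=1-x$. We show below that

$$\Delta(x)>0\qquad\text{and}\qquad\Delta(x)\ge\frac{q^2}{(1+\sqrt q)^2}.\tag{1}$$

Given (1), the penalties are continuous and nondecreasing, and Conditions 1 and 2 hold by construction. Condition 3 is trivial if $h_x(\eta)=1$ or $\eta=0$. Otherwise it rearranges to $q^2\le\Delta(x)\big(\frac1\eta+\frac q{1-\eta}\big)$. The last factor is at least $(1+\sqrt q)^2$ by Cauchy–Schwarz, so (1) suffices.

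If $q\le5/16$, then $\Delta(x)=5/16$ and (1) holds. Otherwise $\Delta(x)=\frac5{16q}+q-1$, and we need

$$q-q^2+q^2\psi(q)\le\frac5{16},\qquad\text{where }\psi(q)=\frac q{(1+\sqrt q)^2}.$$

Since $\psi'(q)=(1+\sqrt q)^{-3}$ is decreasing, $\psi$ lies below its tangent at $16/25$, which is $(64+125q)/729$. The left side is therefore at most

$$P(q)=q-\tfrac{665}{729}q^2+\tfrac{125}{729}q^3.$$

We have $P(2/3)=6142/19683$ and $P'(2/3)=1/81$, and $P''<-1/2$ on $[0,1]$. Hence $P\le6142/19683+1/81^2<5/16$ on $[0,1]$, which proves (1).

The four-stage bound now follows from Proposition 1. ∎

The rest of this section proves Theorem 1. Since $z_j\le\bar r(\{j\})\le q_j$, we may write $z_j=q_j\eta_j$ with $\eta_j\in[0,1]$. When $q_j=0$, take $\eta_j=1$. Abbreviate $h_j=h_{x_j}(\eta_j)$ and $p_j=w_j(1-h_j)$.

### 5.1. Charging the Second Stage

**Claim 1.** $\sum_jp_jz_j\ge\sum_{j\in B_2}p_j(1-x_j\eta_j)$.

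*Proof.* By first-order optimality, $z$ maximizes $p\cdot z$ over $\mathcal P(\bar r)$. By Fact 2, for almost every $s\ge0$ the set $T=\{j:p_j>s\}$ satisfies $z(T)=\bar r(T)$.

Fix such a set $T$. For $j\in T$, let $m_j=\Pr[j\notin\mathrm{cl}_2((T-j)\cap\tilde A)]$. Then

$$z_j=z(T)-z(T-j)\ge\bar r(T)-\bar r(T-j)=q_jm_j,$$

so $m_j\le\eta_j$. Node $j$ lies outside $\mathrm{cl}_2(T\cap\tilde A)$ exactly when it is absent from $\tilde A$ and is not spanned by the others. By independence, this has probability $x_jm_j\le x_j\eta_j$.

Since $B_2$ is independent in $\mathcal M_2$,

$$z(T)=\bar r(T)\ge\mathbb E\,|B_2\cap\mathrm{cl}_2(T\cap\tilde A)|\ge\sum_{j\in B_2\cap T}(1-x_j\eta_j).$$

Integrating over $s$ proves the claim. ∎

### 5.2. Bounding the Competitive Ratio

**Claim 2.** Under Conditions 1–3, $\mathbb E[\mathsf{ALG}]\ge\gamma\,w(B)$.

*Proof.* The third stage can take every remaining node of $B_3$, so it earns at least $\sum_{j\in B_3}w_jq_j(1-\eta_j)$ in expectation. Let $b_j=x_jf(x_j)+q_j\eta_jh_j\ge0$. Adding Lemma 1 and Claim 1, and dropping the nodes outside $B$, gives

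$$\mathbb E[\mathsf{ALG}]\ge\sum_{j\in B_1}w_j\big(b_j+1-f(x_j)\big)+\sum_{j\in B_2}w_j\big(b_j+(1-h_j)(1-x_j\eta_j)\big)+\sum_{j\in B_3}w_j\big(b_j+q_j(1-\eta_j)\big).$$

The first coefficient is at least $1-q_jf(x_j)$. The second equals $\gamma+\Delta(x_j)-(1-\eta_j)(h_j-x_j)$. The third equals $\gamma+\Delta(x_j)-q_j\eta_j(1-h_j)$. By Conditions 1, 2 and 3 respectively, each is at least $\gamma$. ∎

This proves Theorem 1.

## 6. Algorithm for Any Number of Stages

After two stages, the available set need not compare favorably with a product distribution, so the argument of Lemma 2 cannot be repeated. We instead fix all randomness at the start and put it into the penalties.

**Algorithm 2.**

1. (Define penalties) Draw $y_j$ independently and uniformly from $[0,1]$. Give node $j$ the constant penalty $e^{y_j-1}$, that is, the *price* $p_j=w_j(1-e^{y_j-1})$.
2. (Stage $k$) Among the available nodes $A_k$, select the independent set $I_k$ of $\mathcal M_k$ with maximum total price.

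Step 2 is a maximum-weight matching computation and does not use $K$. Almost surely the prices are positive and distinct, so $I_k$ is the greedy basis of $A_k$ in decreasing order of price. The density of $p_j$ is

$$\frac1{w_j-p}\ge\frac1{w_j}\qquad\text{for }0<p<(1-1/e)w_j.\tag{2}$$

## 7. Analysis for Any Number of Stages

**Theorem 2.** For every $K$, Algorithm 2 is $\big(1-\frac1e+\frac1{25000K^2}\big)$-competitive.

Section 7.1 identifies the slack in the analysis that gives $1-1/e$. Section 7.2 bounds this slack from below, and Section 7.3 combines the bounds. We ignore ties, which have probability zero.

### 7.1. Defining the Thresholds

For $U\subseteq S$, let $U^{>t}=\{u\in U:p_u>t\}$, and define

$$s_k(j;U)=\inf\{t\ge0:j\notin\mathrm{cl}_k(U^{>t})\},$$

with value $\infty$ if $j$ is a loop. This quantity is nondecreasing in $U$.

The greedy rule selects $j\in A_k$ exactly when $p_j>s_k(j;A_k-j)$. It also ensures that $\mathrm{cl}_k(A_k^{>t})=\mathrm{cl}_k(I_k^{>t})$ for all $t$.

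Let $A_k^{-j}$ be the available set at stage $k$ when $j$ is deleted from the instance. Define

$$\rho_0(j)=(1-1/e)w_j,\qquad\rho_k(j)=\min\{\rho_{k-1}(j),\ s_k(j;A_k^{-j})\},\qquad W_k(j)=\rho_{k-1}(j)-\rho_k(j).$$

None of these depends on $p_j$. We call $(\rho_k(j),\rho_{k-1}(j))$ the *$k$-th window* of $j$.

**Claim 3.** For all $j$ and $k$:

1. $A_k^{-j}\subseteq A_k$.
2. $j\in A_k$ if and only if $p_j<\rho_{k-1}(j)$. In that case $A_k=A_k^{-j}+j$, and the first $k-1$ selections are those of the run without $j$.
3. $j\in I_k$ if and only if $p_j$ lies in the $k$-th window of $j$.

*Proof.* We use induction on $k$. If $u\in A_{k+1}^{-j}$, then $u\in A_k^{-j}\subseteq A_k$ and

$$p_u<s_k(u;A_k^{-j}-u)\le s_k(u;A_k-u),$$

so $u\in A_{k+1}$. This gives Part 1.

If $j\in A_k$, then $j$ is selected exactly when $p_j>s_k(j;A_k^{-j})$. A rejected element does not affect the greedy basis. Parts 2 and 3 follow. ∎

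For $j\in B_k$, let $\sigma_j=s_k(j;A_k)$ and $X_j=\sigma_j-\rho_k(j)$. Part 1 of Claim 3 gives $X_j\ge0$. Define also

$$L_k=p(I_k)-\sum_{j\in B_k}\sigma_j=\int_0^\infty\Big(|I_k^{>t}|-|B_k\cap\mathrm{cl}_k(I_k^{>t})|\Big)\,dt.\tag{3}$$

The integrand is nonnegative because $B_k$ is independent. Finally, let $\beta_j=\rho_0(j)-\rho_K(j)$ and

$$\lambda=\mathbb E[\mathsf{ALG}]-(1-1/e)\,\mathsf{OPT}.$$

**Claim 4.** The following hold:

1. $\lambda\ge\mathbb E\big[\sum_{j\notin B}\beta_j+\sum_{j\in B}X_j+\sum_kL_k\big]$.
2. $\sum_j\mathbb E\beta_j\ge\mathbb E[\mathsf{ALG}]/e$.
3. $\mathbb EX_j\ge\mathbb E\,W_k(j)^2/(2w_j)$ for $j\in B_k$.

*Proof.* Node $j$ is matched exactly when $p_j>\rho_K(j)$. Condition on all other prices. By (2), the expectation of $(w_j-p_j)\mathbf 1[j\text{ matched}]$ is then $\beta_j$. Since $w_j-p_j\ge w_j/e$, Part 2 follows. We also obtain

$$\mathbb E[\mathsf{ALG}]=\mathbb E\Big[\sum_j\beta_j+\sum_kp(I_k)\Big]=\mathbb E\Big[\sum_j\beta_j+\sum_{j\in B}\sigma_j+\sum_kL_k\Big].$$

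For $j\in B_k$, we have $\beta_j+\sigma_j\ge\rho_0(j)-\rho_k(j)+\sigma_j=(1-1/e)w_j+X_j$. This gives Part 1.

If $j\in B_k$ and $p_j$ lies in its $k$-th window, then $j\in A_k$, so $X_j\ge p_j-\rho_k(j)$. Integrating over the window with (2) gives Part 3. ∎

### 7.2. The Structural Lemma

Part 3 of Claim 4 turns a window into slack only in the stage where the optimum uses that node. An adversary could try to make exactly those windows narrow. The next two lemmas show that the other windows count as well.

Fix a stage $k$, a node $v$, and all prices except $p_v$. Suppose that the $k$-th window $(a,b)$ of $v$ is nonempty. Put $A=A_k^{-v}$ and $F_t=\mathrm{cl}_k(A^{>t})$. Then $a=s_k(v;A)$, so $v\notin F_t$ for all $t\ge a$.

Call $j\in B_k$ a *partner of $v$ at level* $t\in[a,b)$ if $j\in\mathrm{cl}_k(F_t+v)\setminus F_t$. A partner at level $t$ is also a partner at every level $t'\in[a,t]$. Indeed, $F_t\subseteq F_{t'}$, and if $j\in F_{t'}$, then the exchange property gives $v\in\mathrm{cl}_k(F_t+j)\subseteq F_{t'}$, a contradiction.

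Let $t_v$ be the supremum of the levels at which $v$ has a partner, with $t_v=a$ if there are none. If $t_v>a$, fix a node $j(v)$ that is a partner throughout $[a,t_v)$. Neither $t_v$ nor $j(v)$ depends on $p_v$.

**Lemma 3.** For every realization of the prices:

1. $L_k\ge\sum_{v\in I_k}(p_v-t_v)^+$.
2. If $v\in I_k$ and $p_v<t_v$, then $\sigma_{j(v)}=p_v$. In particular, distinct such nodes $v$ have distinct partners $j(v)$.

*Proof.* For Part 1, fix $t$ and let $J=I_k^{>t}$ and $U=\{v\in I_k:t_v<t<p_v\}$. For $v\in U$, Claim 3 gives $A_k=A+v$, so $\mathrm{cl}_k(F_t+v)=\mathrm{cl}_k(J)$. The flat $F_t$ contains $J-v$ but not $v$, so $F_t=\mathrm{cl}_k(J-v)$.

Since $v$ has no partner at level $t$, we get $B_k\cap\mathrm{cl}_k(J)\subseteq\mathrm{cl}_k(J-v)$. This holds for every $v\in U$. As $J$ is independent,

$$B_k\cap\mathrm{cl}_k(J)\subseteq\bigcap_{v\in U}\mathrm{cl}_k(J-v)=\mathrm{cl}_k(J\setminus U).$$

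The integrand in (3) is therefore at least $|U|$. Integrating over $t$ gives Part 1.

For Part 2, if $a\le t<p_v$, then $\mathrm{cl}_k(A_k^{>t})=\mathrm{cl}_k(F_t+v)$ contains $j(v)$. At $t=p_v$, this closure equals $F_t$ and does not contain $j(v)$. ∎

**Lemma 4 (Structural Lemma).** For every stage $k$,

$$\mathbb E\Big[L_k+\sum_{j\in B_k}\big(X_j+W_k(j)\big)\Big]\ge\frac16\sum_{v\in S}\frac{\mathbb E\,W_k(v)^2}{w_v}.$$

*Proof.* Give each $v\in I_k$ the charge $p_v-t_v$ if $p_v>t_v$, and the charge $X_{j(v)}+W_k(j(v))$ otherwise. By Lemma 3, the total charge is at most the expression inside the expectation.

Fix $v$ and all other prices. By (2) and Claim 3, it suffices to show that the charge of $v$, integrated over $p_v\in(a,b)$, is at least $(b-a)^2/6$. The range $(t_v,b)$ contributes $(b-t_v)^2/2$.

Now let $p_v\in(a,t_v)$ and write $j=j(v)$, so that $\sigma_j=p_v$. If $j=v$, then $X_j=p_v-a$. If $j\ne v$, apply Claim 3 to the instance without $j$. It gives a number $c$, not depending on $p_v$, such that $v\in A_k^{-j}$ exactly when $p_v<c$. There are two cases.

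*Case 1: $p_v>c$.* Here $A_k^{-j}\subseteq A_k-v=A$. Since $j\notin F_a$,

$$\rho_k(j)\le s_k(j;A_k^{-j})\le s_k(j;A)\le a.$$

Hence $X_j\ge p_v-a$.

*Case 2: $p_v<c$.* In the run without $j$, node $v$ is rejected in each of the first $k-1$ stages. The selections in those stages are therefore the same for all $p_v<c$. They determine $\rho_{k-1}(j)$, which thus equals a constant $d$. Hence

$$X_j+W_k(j)\ge|X_j-W_k(j)|=|\sigma_j-\rho_{k-1}(j)|=|p_v-d|.$$

In all cases, $(a,t_v)$ splits into two possibly empty intervals. On the lower one, of length $\ell_1$, the charge is at least $|p_v-d|$. On the upper one, of length $\ell_2$, it is at least $p_v-a$. Together they contribute at least

$$\frac{\ell_1^2}4+\ell_1\ell_2+\frac{\ell_2^2}2\ge\frac{(t_v-a)^2}4.$$

Finally, $\frac{(t_v-a)^2}4+\frac{(b-t_v)^2}2\ge\frac{(b-a)^2}6$ by Cauchy–Schwarz. ∎

### 7.3. Bounding the Competitive Ratio

*Proof of Theorem 2.* Normalize $\mathsf{OPT}=w(B)=1$, and let $Q=\sum_k\sum_v\mathbb E\,W_k(v)^2/w_v$. By Claim 4, $\lambda\ge0$.

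Cauchy–Schwarz and Parts 1 and 3 of Claim 4 give

$$\sum_k\sum_{j\in B_k}\mathbb E\,W_k(j)\le\Big(\sum_k\sum_{j\in B_k}\frac{\mathbb E\,W_k(j)^2}{w_j}\Big)^{1/2}\le\sqrt{2\lambda}.$$

Summing Lemma 4 over $k$ and using Part 1 again, we obtain

$$Q/6\le\lambda+\sqrt{2\lambda}.\tag{4}$$

The $K$ windows of $v$ have total length $\beta_v$. Two further applications of Cauchy–Schwarz give

$$Q\ge\frac1K\sum_{v\in B}\frac{\mathbb E\beta_v^2}{w_v}\ge\frac1K\Big(\sum_{v\in B}\mathbb E\beta_v\Big)^2.$$

By Parts 1 and 2 of Claim 4, $\sum_{v\in B}\mathbb E\beta_v\ge(1-1/e)/e-\lambda$.

Suppose that $\lambda<1/(25000K^2)$. Then the last sum exceeds $0.2325$, so $Q/6>0.009/K$. But $\lambda+\sqrt{2\lambda}<0.00899/K$, which contradicts (4). ∎

## 8. Separation from the Fractional Ratio

Both instances below are unweighted and random. By Yao's principle, it suffices to consider deterministic algorithms. Supply nodes start out *live*, and a node that is *retired* receives no further edges.

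**The first hardness instance.** This is a sparse variant of the nested instances used for fractional hardness. Take $n$ supply nodes, where $K^{K-1}$ divides $n$.

In each stage $k<K$, partition the live nodes uniformly at random into groups of size $K$. One demand node arrives for each group and is adjacent to its members. After the stage, a uniformly random member of each group is retired. In stage $K$, every live node receives a private demand node.

Matching each group's demand node to its retired member shows that $\mathsf{OPT}=n$.

**Theorem 3.** For every $K\ge3$,

$$\Gamma_K^*\le\Gamma_K-\frac{(1-1/K)^{K-2}(1-2/K)^K}{K^2}.$$

In particular, $\Gamma_3^*\le511/729<19/27=\Gamma_3$.

*Proof.* At the start of stage $k$, there are $n_k=n(1-1/K)^{k-1}$ live nodes. For $k<K$, write the expected number of matches in stage $k$ as $n_k(1/K-\delta_k)$, where $\delta_k\ge0$.

Let $\mu_k$ be the expected fraction of live nodes that are already matched at the start of stage $k$. Retirement is independent of the decisions made so far, so $\mu_{k+1}=\mu_k+1/K-\delta_k$. The last stage makes at most $n_K(1-\mu_K)$ matches in expectation. Hence

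$$\mathbb E[\mathsf{ALG}]\le\sum_{k=1}^K\frac{n_k}K-\sum_{k<K}\delta_k(n_k-n_K)\le\Gamma_Kn-\frac{n_{K-1}}K\sum_{k<K}\delta_k.$$

Let $\delta=\sum_{k\le K-2}\delta_k$, so that $\mu_{K-1}=1-2/K-\delta$. The groups of stage $K-1$ are formed at random. By Jensen's inequality, a given group consists entirely of matched nodes with probability at least $\mu_{K-1}^K-o(1)$ as $n\to\infty$. The demand node of such a group is lost. Therefore

$$\sum_{k<K}\delta_k\ge\delta+\frac{(1-2/K-\delta)^K}K-o(1)\ge\frac{(1-2/K)^K}K-o(1),$$

because the middle expression is nondecreasing in $\delta$. Let $n\to\infty$. ∎

**The second hardness instance.** In the triangular instance, $n$ demand nodes arrive in turn. Each is adjacent to all live nodes, and after each arrival a uniformly random live node is retired. Again $\mathsf{OPT}=n$.

Feige (2019) proved that, when the demand nodes arrive one at a time, every online integral algorithm makes at most $(1-1/e)n+1-2/e+O(1/n!)$ matches in expectation on this instance. We present the first $K-1$ demand nodes one per stage, and all the others in stage $K$.

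**Theorem 4.** As $K\to\infty$,

$$\Gamma_K^*\le1-\frac1e+\frac{(1-1/e)(1-2/e)+o(1)}K.$$

The constant $(1-1/e)(1-2/e)<0.1671$ is below the fractional constant $1/(2e)>0.1839$. So indivisibility costs a constant share of the benefit of batching.

*Proof.* Fix $\varepsilon\in(0,1/e)$ and let $n=\lfloor(1-\varepsilon)K/(1-1/e)\rfloor$. The last stage can add at most $Z$ matches, where $Z$ is the number of live unmatched nodes at its start. Credit the algorithm with all $Z$.

By symmetry, the optimal continuation value depends only on the stage and the number of live unmatched nodes. One extra such node raises this value by at most $1$. It is therefore optimal to match whenever possible in the first $K-1$ stages. Feige's bound applies to these stages, so

$$\mathbb E[\mathsf{ALG}]\le(1-1/e)n+1-2/e+o(1)+\mathbb EZ.$$

Consider the fraction of live nodes that are unmatched. While it is positive, the match in stage $t$ lowers it by $1/(n-t+1)$. The retirement then changes it by a mean-zero amount of size $O(1/n)$.

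By the choice of $n$, the sum $\sum_{t<K}1/(n-t+1)$ tends to a limit greater than $1$. Thus $Z>0$ requires the mean-zero changes to add up to $\Omega(1)$. By Azuma's inequality, this has probability $e^{-\Omega(n)}$, so $\mathbb EZ=o(1)$. Divide by $n$ and let $\varepsilon\to0$. ∎

Theorems 2 and 3 together give $1-1/e<\Gamma_K^*<\Gamma_K$ for every $K\ge3$.
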